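# Long-time non-relativistic limit of the 2+1 Dirac oscillator: A threshold for the return of Ramsey fringes

Claude

*Autonomous unpublished manuscript*

**Abstract.** To first order in $\xi=\hbar\omega/mc^2$, the two-dimensional Dirac oscillator shows a *Zitterbewegung* in the form of Ramsey fringes that periodically recover full contrast. We determine when this survives in the exact dynamics. For a coherent state with $\bar n\gg1$ quanta, the control parameter is $\xi\bar n^{3/2}$, not the usual $\xi\bar n$. Below a threshold, the fringes return at the standard revival time. Above it, no superrevival restores them: the first return to contrast $1-\bar n^{-1/6}$ takes between $\exp(\bar n^{1/300})$ and $\exp(\bar n^{1/2+o(1)})$ revival times. The lower bound requires no averaging or genericity assumption, and it also applies to the resonant Jaynes-Cummings model.

## I. Introduction

The Dirac oscillator [1] is a solvable model of a bound relativistic fermion, and in two dimensions it is equivalent to an Anti-Jaynes-Cummings interaction [2]. Bermudez, Martin-Delgado and Luis [3] used this equivalence to show that interference between positive and negative energies survives when $\xi\bar n\ll1$. It appears as a Ramsey signal with periodic visibility. That periodicity, however, comes from linearizing the spectrum.

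The curvature of the spectrum causes collapses and revivals, which have been studied for the Dirac oscillator and for relativistic Landau levels [4–7]. The closest work is that of Romera [7], who found revivals of the *Zitterbewegung* for narrow wave packets and checked numerically that a broad packet does not revive within ten revival times. The general theory [8–10] expands the spectrum to a fixed order, and predicts a revival when the cubic term is negligible. It does not exclude later returns, and superrevivals can be better than the first revival [11].

Some return is inevitable [12], so the question is how late it comes. Rigorous upper bounds on the first recurrence were obtained recently [13,14]. The matching lower bound of Ref. [13] holds for random spectra, while those of Refs. [15,16] concern the average time between recurrences. Neither kind controls the first return under a given square-root spectrum.

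Here we obtain such control. We find a necessary and sufficient condition for the fringes of Ref. [3] to return in polynomial time, and we show that beyond it an accurate return takes stretched-exponential time. To our knowledge, no lower bound of this kind was known for the Dirac oscillator or the Jaynes-Cummings model.

Section II derives the Ramsey signal with an error that is uniform in time. Section III states the results and treats the ordinary revival. Section IV proves the central inequality, and Sect. V turns it into bounds on the return time. Section VI gives our conclusions. Appendix A constructs the polynomials used in Sect. IV, and Appendix B proves that the fringes disappear far above threshold.

## II. Two-dimensional Dirac oscillator

In terms of the left-handed ladder operators, the Hamiltonian is [2,3]

$$
H=mc^2\left[\sigma_z+2\mathrm i\sqrt\xi\,(\sigma^+a_l^\dagger-\sigma^-a_l)\right].\tag{1}
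$$

Let $E_n=mc^2\sqrt{1+4\xi n}$. The state $|0,\uparrow\rangle$ has energy $E_0$. On the invariant plane spanned by $|n,\uparrow\rangle$ and $|n-1,\downarrow\rangle$,

$$
H=E_n\,\mathrm e^{-\mathrm i\theta_n\sigma_x}\sigma_z\,\mathrm e^{\mathrm i\theta_n\sigma_x},\qquad \tan2\theta_n=2\sqrt{\xi n}.
$$

The direct sum $W$ of the rotations $\mathrm e^{-\mathrm i\theta_n\sigma_x}$ is the beam splitter of Ref. [3]. It gives $H=WH_DW^\dagger$, where $H_D$ has eigenvalue $E_n$ on $|n,\uparrow\rangle$ and $-E_{n+1}$ on $|n,\downarrow\rangle$.

The Ramsey sequence starts from $|\Psi_0\rangle=|z\rangle(\alpha|\!\uparrow\rangle+\beta|\!\downarrow\rangle)$ and measures $S_x$. The coherent state $|z\rangle$ has populations $p_n=\mathrm e^{-\bar n}\bar n^n/n!$, with $\bar n=|z|^2$. Under $H_D$ the signal would be $\hbar\,\mathrm{Re}[\alpha^*\beta\mathcal A(t)]$, where

$$
\mathcal A(t)=\sum_np_n\,\mathrm e^{\mathrm i(E_n+E_{n+1})t/\hbar},\qquad \mathcal V(t):=|\mathcal A(t)|.\tag{2}
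$$

The weight of each invariant plane is conserved, and $\theta_n\le\sqrt{\xi n}$. Hence $W-1$ and $W^\dagger-1$ map $\mathrm e^{-\mathrm iH_Dt/\hbar}|\Psi_0\rangle$ to vectors of norm at most $\sqrt{\xi(\bar n+1)}$. The states evolved with $H$ and $H_D$ differ by at most twice this amount. Therefore, at all times,

$$
\left|\langle S_x\rangle_t-\hbar\,\mathrm{Re}[\alpha^*\beta\mathcal A(t)]\right|\le2\hbar\sqrt{\xi(\bar n+1)}.\tag{3}
$$

Thus $\mathcal V$ is the fringe contrast in the non-relativistic regime. It is the exact contrast for every $\xi$ if one prepares $W|\Psi_0\rangle$ and measures $WS_xW^\dagger$. Linearizing $E_n$ gives $\mathcal V=\exp(-2\bar n\sin^22\omega t)$, which is the periodic visibility of Ref. [3] (the square is missing in its preprint).

## III. Ramsey fringes at long times

Set $w=\sqrt{\bar n}$, $n_c=1/(4\xi)$ and $N=\bar n+n_c$. We define a threshold parameter, a revival time and a collapse time by

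$$
\gamma=\frac{w^3}{N}=\frac{4\xi\bar n^{3/2}}{1+4\xi\bar n},\qquad
T_R=\frac{\pi(1+4\xi\bar n)^{3/2}}{4\xi\omega},\qquad T_C=\frac{T_R}{\bar n}.
$$

We measure time by $Y$ or by its exponent $K$, where

$$
t/T_R=Y=N^{K-2}.
$$

Note that $K\ge1$ for $t\ge T_C$. With $e(x):=\exp(2\pi\mathrm ix)$, Eq. (2) becomes

$$
\mathcal V=\Big|\sum_np_n\,e(\varphi(n))\Big|,\qquad
\varphi(x)=2N^{K-1/2}\left(\sqrt{x+n_c}+\sqrt{x+1+n_c}\right).\tag{4}
$$

The return time at accuracy $\delta$ is

$$
T(\delta)=\inf\{t\ge T_C:\ \mathcal V(t)\ge1-\delta\}.
$$

Throughout, $\xi>0$ is arbitrary and $\bar n$ exceeds an absolute constant. The letters $C$ and $\kappa$ denote positive absolute constants that may change from line to line.

**Result 1 (threshold).** *There are absolute constants $A,\delta_0>0$ such that, for $\bar n^{-1/6}\le\delta\le\delta_0$,*

$$
\gamma\le\sqrt\delta/A\quad\Longrightarrow\quad\left|T(\delta)/T_R-1\right|\le C\sqrt\delta,\tag{5}
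$$

$$
\gamma\ge A\sqrt\delta\quad\Longrightarrow\quad
\kappa\,\delta^{-1/50}\ln\bar n\le\ln\frac{T(\delta)}{T_R}\le C\sqrt{\bar n}\,\ln^{3/2}\frac1\delta .\tag{6}
$$

The lower bound comes from an inequality that holds at each individual instant.

**Result 2 (loss of contrast).** *If $\gamma\ge1/w$, $t\ge T_C$ and $K\le\bar n^{1/300}$, then*

$$
1-\mathcal V(t)\ge\kappa\min\{\gamma^2,K^{-50}\}.\tag{7}
$$

Far above threshold, even partial revivals are excluded for superpolynomial times.

**Result 3 (extinction).** *If $\gamma\ge1$ and $t\ge T_C$, then*

$$
\mathcal V(t)\le C\left[(T_C/t)^{1/2}+\gamma^{-1/8}+\bar n^{-\kappa/K^2}\right].\tag{8}
$$

When $\gamma\to\infty$, the contrast therefore vanishes whenever $t\gg T_C$ and $\ln Y\ll(\ln\bar n)^{3/2}$. Result 3 follows from the classical methods of van der Corput and Vinogradov. It becomes trivial once $K\gg\sqrt{\ln\bar n}$, whereas Result 2 reaches a power of $\bar n$ and needs a different argument.

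We begin with the ordinary revival, by making the standard argument [8,9] quantitative. Suppose $\gamma\le1$, so that $n_c\ge N/2$, and put $n_0=\lfloor\bar n\rfloor$. Since $\varphi'(n_0)/Y\ge N$, some $Y\in[1,1+1/N]$ gives $\varphi'(n_0)\equiv\frac12$ modulo 1. At that time $\varphi''(n_0)=-1+O(1/N)$, and $|\varphi'''|\le C/N$ on $[0,\infty)$. For integers $x\ge-n_0$,

$$
\varphi(n_0+x)-\varphi(n_0)\equiv\frac{x-x^2}{2}+O\!\left(\frac{|x|^3}{N}\right)\pmod 1 .
$$

The first term on the right is an integer. The sixth central moment of $p_n$ is $O(w^6)$, so $\cos u\ge1-u^2/2$ gives

$$
\mathcal V\ge1-C\gamma^2\quad\text{for some }Y\in[1,1+1/N].\tag{9}
$$

Equations (7) and (9) yield a sharp criterion. Fix any $p>0$ and let $\bar n\to\infty$. Then the maximum of $\mathcal V$ over $[T_C,\bar n^pT_R]$ tends to one **if and only if** $\xi\bar n^{3/2}\to0$.

## IV. *Zitterbewegung* above the threshold

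We now prove Result 2. High contrast forces the phases $\varphi(n)$ to be nearly equal modulo 1. Any short integer combination of them whose coefficients sum to zero must then be close to an integer. For each time, we construct a combination that is not. The use of short integer relations to constrain almost integral sequences goes back to Thue and Pisot [17].

### A. Integer filters

A *filter* is an integer polynomial $Q(X)=\sum_{d=0}^Dq_dX^d$ with $Q(1)=0$. Write $|Q|_1=\sum_d|q_d|$, and let $\|x\|_{\mathbb Z}$ be the distance from $x$ to the integers. For an integer step $1\le h\le w/D$, define

$$
F(n,h)=-\sum_dq_d\,\varphi(n+hd),\qquad n\in I:=\mathbb Z\cap[\bar n,\bar n+w].
$$

Let $2\pi\varphi_0$ be the argument of $\mathcal A$, and put $r_n=\|\varphi(n)-\varphi_0\|_{\mathbb Z}$. Stirling's formula gives $p_n\ge\kappa/w$ on $[\bar n,\bar n+2w]$. Hence

$$
1-\mathcal V=2\sum_np_n\sin^2\pi r_n\ge\frac{\kappa}{w}\sum_{\bar n\le n\le\bar n+2w}r_n^2 .
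$$

Since $Q(1)=0$, we have $\|F(n,h)\|_{\mathbb Z}\le\sum_d|q_d|\,r_{n+hd}$. The triangle inequality in $\ell^2(I)$ now yields

$$
1-\mathcal V\ge\frac{\kappa}{|Q|_1^2}\,\min_{n\in I}\|F(n,h)\|_{\mathbb Z}^2 .\tag{10}
$$

To evaluate $F$, insert $\sqrt x=(4\pi)^{-1/2}\int_0^\infty(1-\mathrm e^{-xu})u^{-3/2}du$ in Eq. (4):

$$
F(n,h)=\frac{2N^{K-1/2}}{\sqrt\pi}\int_0^\infty\mathrm e^{-(n+n_c)u}\,\frac{1+\mathrm e^{-u}}2\,Q(\mathrm e^{-hu})\,\frac{du}{u^{3/2}} .\tag{11}
$$

We only use filters with $Q\ge0$ on $[0,1]$, so this integral has no cancellations. Define

$$
G(y)=\int_0^\infty\mathrm e^{-yv}Q(\mathrm e^{-v})\frac{dv}{v^{3/2}},\qquad
F_0(h)=\frac{2N^K}{\sqrt\pi}\sqrt{\frac hN}\;G\!\left(\frac Nh\right).
$$

Because $G$ is decreasing, every $n\in I$ satisfies

$$
\frac{G((N+w)/h)}{2\,G(N/h)}\,F_0(h)\le F(n,h)\le F_0(h).\tag{12}
$$

It remains to choose $Q$ and $h$ so that $F$ is at most $1/2$ but not too small.

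### B. Polynomial times

Let $K_0$ be the large absolute constant required in Sect. IV C, and suppose $K\le K_0$. We take $Q=(1-X)^k$ with $2\le k\le K_0+2$.

We have $1-\mathrm e^{-v}\le v$, and also $1-\mathrm e^{-v}\ge v/2$ for $v\le1$. So for $y\ge1$, $G(y)$ lies between two constant multiples of $y^{1/2-k}$. Equation (12) gives an absolute constant $A_1\ge1$ with

$$
A_1^{-1}N^{K-k}h^k\le F(n,h)\le A_1N^{K-k}h^k .
$$

Choose the least $k\ge2$ with $A_1N^{K-k}\le\frac12$. It is at most $K_0+2$ because $N$ is large. Then choose the largest integer $h\le w/k$ with $A_1N^{K-k}h^k\le\frac12$. Either $h=\lfloor w/k\rfloor$, or the inequality fails at $h+1\le2h$. In both cases,

$$
\kappa\min\{1,N^{K-k}w^k\}\le F(n,h)\le\tfrac12 .
$$

If $k=2$, then $N^{K-2}w^2=t/T_C\ge1$. If $k\ge3$, the minimality of $k$ gives $N^{K-k}w^k\ge\gamma/(2A_1)$. Equation (10) therefore shows, for every $\gamma>0$ and $t\ge T_C$, that

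$$
1-\mathcal V\ge
\begin{cases}
\kappa, & Y\le1/(2A_1),\\
\kappa\min\{1,\gamma^2\}, & K\le K_0 .
\end{cases}\tag{13}
$$

### C. Stretched-exponential times

For large $K$, ordinary differences are too costly, because $|(1-X)^k|_1=2^k$. Appendix A constructs a substitute of polynomial size.

**Filter lemma.** *For every sufficiently large $K$ there are a filter $Q\ge0$ and an integer $k\in[1.1K,1.25K]$ such that $Q$ has a zero of order $k$ at $X=1$, $D\le K^4$, $|Q|_1\le K^{25}$, and*

$$
K^{-9k}\le y^{k-1/2}G(y)\le K^{9k}\qquad(y\ge1).\tag{14}
$$

Let $K_0\le K\le\bar n^{1/300}$. We first show that $G$ varies slowly. For $\eta>0$, Hölder's inequality gives $G(y)^{1+2\eta}\le G(y/2)^{2\eta}\,G((1+\eta)y)$. Together with Eq. (14), and for $K_0$ large enough, this yields

$$
\frac{G((1+\eta)y)}{G(y)}\ge(2K^{18})^{-2k\eta}\ge\frac12\qquad(y\ge2,\ \eta\le K^{-2}).\tag{15}
$$

Consider steps between $h_0=\lceil K^2\rceil$ and $h_1=\lfloor w/K^4\rfloor$. Both $w/N$ and $1/h$ are at most $K^{-2}$. Equations (12) and (15) then imply

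$$
\tfrac14F_0(h)\le F(n,h)\le F_0(h),\qquad F_0(h+1)\le4F_0(h).\tag{16}
$$

Next we show that $F_0$ crosses $1/2$ in this range. We have $2K^{13}\le N^{1/20}$, and the hypothesis $\gamma\ge1/w$ means $w\ge N^{1/4}$. Thus $K^9h_0\le N^{1/20}$ and $h_1/K^9\ge N^{1/5}$. By Eq. (14),

$$
F_0(h_0)\le2N^K\left(\frac{K^9h_0}{N}\right)^k\le2N^{K-0.95k}<\frac12,
$$

$$
F_0(h_1)\ge N^K\left(\frac{h_1}{K^9N}\right)^k\ge N^{K-0.8k}\ge1 .
$$

Some $h\in[h_0,h_1)$ therefore satisfies $F_0(h)\le\frac12<F_0(h+1)$. For this step, Eq. (16) gives $\frac1{32}\le F(n,h)\le\frac12$ throughout $I$. Equation (10) yields $1-\mathcal V\ge\kappa K^{-50}$. Together with Eq. (13), this proves Result 2.

## V. The return time

We now prove Result 1.

*Below threshold.* If $\gamma\le\sqrt\delta/A$ with $A$ large, Eq. (9) gives $T(\delta)\le(1+1/N)T_R$.

Conversely, suppose $\mathcal V\ge1-\delta$ at some $t\in[T_C,T_R]$. For small $\delta_0$, Eq. (13) forces $Y>1/(2A_1)$. The filter $(1-X)^2$ has $F(n,1)=Y+O(1/w)$, so Eq. (10) gives $\|Y\|_{\mathbb Z}\le C\sqrt\delta$. Since $Y$ is bounded away from zero, $Y\ge1-C\sqrt\delta$. This proves Eq. (5).

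*Above threshold.* Let $\gamma\ge A\sqrt\delta$, which implies $\gamma\ge1/w$. Take $A$ large enough that $\kappa\gamma^2>\delta$ in Eq. (7). A return then requires either $K\ge(\kappa/\delta)^{1/50}$ or $K>\bar n^{1/300}\ge\delta^{-1/50}$. Since $\ln Y=(K-2)\ln N$, the lower bound in Eq. (6) follows for small $\delta_0$.

The upper bound is the usual Dirichlet argument, as in Refs. [13,14]. By Bernstein's inequality, some set of $d\le Cw\sqrt{\ln(1/\delta)}$ levels carries weight at least $1-\delta/4$. Put $M=\lceil2\pi/\sqrt\delta\rceil$. Dirichlet's theorem gives an integer $Y\in[1,M^d]$ with $\|\varphi(n)\|_{\mathbb Z}\le1/M$ on all these levels. At that time $\mathcal V\ge1-2\pi^2/M^2-\delta/2\ge1-\delta$, which completes Eq. (6).

The transition takes place well inside the non-relativistic regime. For example, take $\xi=\bar n^{-7/5}$ and $\alpha=\beta=1/\sqrt2$. Then $\xi\bar n\to0$, and the error in Eq. (3) is $O(\hbar\bar n^{-1/5})$. The linearized theory predicts full contrast every $\pi/2\omega$. The exact dynamics instead obeys

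$$
|\langle S_x\rangle_t|\le\frac\hbar2\left(1-\tfrac12\bar n^{-1/6}\right)
\quad\text{for all }\ T_C\le t\le T_R\exp(\bar n^{1/300}).
$$

The argument also applies in Quantum Optics. Consider

$$
H_{JC}/\hbar=\omega_0(a^\dagger a+\sigma_z/2)+\Delta\sigma_z/2+g(\sigma^+a+\sigma^-a^\dagger),\qquad g>0,
$$

with initial state $|z\rangle|\!\uparrow\rangle$. The relevant eigenfrequencies are $\omega_0(n+\frac12)\pm g\sqrt{n+n_c}$, where now $n_c=1+\Delta^2/4g^2$. On the branch selected by the sign of $\Delta$ (either branch if $\Delta=0$), level $n$ has weight at least $p_n/2$.

Equation (10) therefore holds with $\mathcal V$ replaced by the overlap $|\langle\Psi(0)|\Psi(t)\rangle|$. All our filters have at least a double zero at $X=1$, so they remove the phase that is linear in $n$. With $T_R=8\pi N^{3/2}/g$, Eq. (11) holds with $(1+\mathrm e^{-u})/2$ replaced by 1, and Eq. (12) is unchanged.

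Hence Eq. (7) and the lower bound in Eq. (6) hold for the overlap. On resonance $\gamma\simeq w$, so the system is always above threshold. After $T_C$, the overlap stays below $1-\bar n^{-1/6}$ until at least $T_R\exp(\bar n^{1/300})$.

## VI. Conclusions

The condition $\xi\bar n\ll1$ makes the Dirac oscillator a Ramsey interferometer at all times. For its fringes to recover full contrast in polynomial time after their collapse, the stronger condition $\xi\bar n^{3/2}\ll1$ is necessary and sufficient. At accuracy $\delta$, the threshold lies at $\gamma\sim\sqrt\delta$, up to absolute constants. For $\delta=\bar n^{-1/6}$, crossing it changes the first return from one revival time to a stretched-exponential number of them.

These results are asymptotic and concern the isolated system. We have not optimized the constants, and the exponent $1/300$ is too small to give useful numbers at laboratory values of $\bar n$. We expect the upper exponent $1/2$ to be the true one, but have not proved it. For a fixed contrast, our bounds exclude returns only up to the quasi-polynomial times of Result 3.

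## Appendix A: Construction of the filters

We need a short integer polynomial whose zero at $X=1$ has an order controlled from both sides. The lower bound is the pigeonhole argument of the Prouhet-Tarry-Escott problem. The upper bound uses a Chebyshev test polynomial, as in Refs. [18,19]. For consecutive exponents, these two arguments differ by the square root of a logarithm, which is too much for Sect. IV C. We remove that gap by spacing the exponents geometrically.

*Exponents.* For a large integer $r$, put $\rho=r^2$ and $M=\lceil\rho\ln\rho\rceil$. Define $x_0=1$ and $x_{i+1}=\lceil(1+1/\rho)x_i\rceil$. Since $x_{i+1}+\rho\le(1+1/\rho)(x_i+\rho)$, we have $x_M\le2r^4$.

*Lower bound on the order.* Let $s=\lceil0.8r\rceil$. To each subset of $\{x_0,\dots,x_M\}$, assign its vector of power sums of orders $0,\dots,s-1$. The number of possible vectors is at most

$$
(M+2)^s(2r^4)^{s(s-1)/2}=\exp\left[(1.28+o(1))\,r^2\ln r\right].
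$$

There are $2^{M+1}\ge\exp(1.38\,r^2\ln r)$ subsets, so two of them share a vector. Their difference defines a nonzero polynomial $P_0=\sum_xb_xX^x$ with $b_x\in\{0,\pm1\}$. The order $j$ of its zero at 1 is the least $i$ with $\sum_xb_xx^i\ne0$. Hence $j\ge0.8r$.

*Upper bound on the order.* Put $\ell=\lceil1.15r\rceil$ and

$$
R(\cos^2\theta)=\left(\frac{\sin\ell\theta}{\ell\sin\theta}\right)^4 .
$$

This defines a polynomial of degree $2(\ell-1)$, with $R(1)=1$ and $0\le R(u)\le\ell^{-4}(1-u)^{-2}$ on $[0,1)$.

Let $x_*$ be the degree of $P_0$. The exponent $x$ lying $i$ places below $x_*$ in our sequence satisfies $1-x/x_*\ge1-(1+1/\rho)^{-i}\ge i/(\rho+i)$. Therefore

$$
\sum_{x<x_*}|b_x|\,R(x/x_*)\le\ell^{-4}\sum_{i=1}^M\left(1+\frac\rho i\right)^2=\frac{\pi^2/6+o(1)}{1.15^4}<1 .
$$

It follows that $\sum_xb_xR(x/x_*)\ne0$, so $j\le2(\ell-1)\le2.3r$.

For any large real $J$, take $r=\lfloor J/2.3\rfloor$. We obtain a polynomial with a zero of order $j\in[J/3,J]$, degree at most $J^4/13$, and $|P_0|_1\le J^2\ln J$.

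*Adjusting the order.* Start from $J_1=5K/8$. While $J_i>3K/40$, take such a polynomial with order $j_i\in[J_i/3,J_i]$, and set $J_{i+1}=J_i-j_i$. This stops after at most six steps.

The product $P$ of these polynomials has a zero of order $j\in[0.55K,0.625K]$. Its degree is $L\le K^4/12$, and $|P|_1^2\le(K^2\ln K)^{12}\le K^{25}$. Set $Q=P^2$ and $k=2j$. Only Eq. (14) remains to be checked.

*Bounds on $G$.* Taylor's theorem gives $|P(\mathrm e^{-v})|\le|P|_1(Lv)^j$ for $v\ge0$. Hence

$$
G(y)\le K^{25}L^k\,\Gamma(k-\tfrac12)\,y^{1/2-k}\le K^{9k}y^{1/2-k}.
$$

For the lower bound, let $\mu$ be the maximum of $|P(1-u)|$ on $0\le u\le1/(2y)$. By Markov's inequality, differentiation multiplies the maximum of a polynomial of degree at most $L$ on this interval by at most $4L^2y$. Since $P^{(j)}(1)$ is a nonzero integer, $\mu\ge(4L^2y)^{-j}$.

The same inequality shows that $|P(1-u)|\ge\mu/2$ on a subinterval of length $1/(8L^2y)$. There, $v=-\ln(1-u)\le1/y$ and $dv\ge du$. Consequently

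$$
G(y)\ge\frac{y^{3/2}}{\mathrm e}\cdot\frac1{8L^2y}\cdot\frac{\mu^2}4
\ge\frac{(4L^2)^{-k}}{32\,\mathrm eL^2}\,y^{1/2-k}\ge K^{-9k}y^{1/2-k}.
$$

This proves the filter lemma.

## Appendix B: Extinction of the fringes

We prove Result 3. Here $1\le\gamma\le w$, so $w^2\le N\le w^3$. The distribution $p_n$ is unimodal with maximum at most $C/w$. The levels outside the window $|n-\bar n|\le\bar n/2$ carry weight at most $4/\bar n$. Errors of order $w^{-1/4}$ can be absorbed in the term $\gamma^{-1/8}$.

### 1. The range $K\le100$

We use van der Corput's test (Ref. [20], Theorems 5.9, 5.11 and 5.13). Let $k\ge2$ and $q=2^{k-1}$. If $\lambda\le|f^{(k)}|\le C\lambda$ on an interval containing $\ell$ integers, then

$$
\Big|\sum_ne(f(n))\Big|\le C_k\left[\ell\,\lambda^{1/(2q-2)}+\ell^{1-2/q}\lambda^{-1/(2q-2)}\right].
$$

For bounded $k$, $|\varphi^{(k)}|$ is comparable to $\lambda_k=N^{K-k}$ on the window. Write $p_n=\int_0^{\max p}\mathbf 1[p_n>u]\,du$. The level sets are intervals, so the test and Hölder's inequality give

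$$
\mathcal V\le C\left[\lambda_k^{1/(2q-2)}+w^{-2/q}\lambda_k^{-1/(2q-2)}\right]+4/\bar n .
$$

We choose $k$ according to the time.

- If $Y\le\gamma^{-1/4}$, take $k=2$. The bracket is at most $\gamma^{-1/8}+(T_C/t)^{1/2}$.
- If $\gamma^{-1/4}<Y\le Nw^{-1/4}$, take $k=3$. The bracket is at most $w^{-1/24}+(\gamma Y)^{-1/6}\le w^{-1/24}+\gamma^{-1/8}$.
- Otherwise, take the least $k$ with $\lambda_k\le w^{-1/4}$. Then $4\le k\le101$ and $\lambda_k\ge w^{-13/4}$. Since $q\ge8$, the bracket is at most $2w^{-1/(8q)}$.

This proves Eq. (8) for $K\le100$.

### 2. The range $K>100$

We follow Vinogradov's bilinear method (Ref. [21], Sect. 8.5). Let $J_{s,k}(M)$ count the solutions of $\sum_{i=1}^s(x_i^j-y_i^j)=0$, $1\le j\le k$, in integers from $[1,M]$. By Theorem 3 of Ford [22], for each $k\ge129$ there is an integer $s\le4k^2$ such that, for all $M\ge1$,

$$
J_{s,k}(M)\le k^{3k^3}M^{2s-k(k+1)/2+0.001k^2}.\tag{B1}
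$$

Take $k=\lceil3K/2\rceil$ and $M=\lfloor N^{1/8}\rfloor$. Replacing $\varphi(n)$ by $\varphi(n+xy)$, with $1\le x,y\le M$, changes the sum in Eq. (4) by at most $CM^2/w\le Cw^{-1/4}$.

On the window, the Taylor coefficients $\alpha_j=\varphi^{(j)}(n)/j!$ satisfy $C^{-j}\le|\alpha_j|N^{j-K}\le C^j$. The remainder after order $k$ is at most $C^kN^{-K/8}\le1/N$. Averaging over $x$ and $y$ gives

$$
\mathcal V\le\max_n\frac{|U|}{M^2}+Cw^{-1/4},\qquad
U=\sum_{x,y=1}^Me\Big(\sum_{j=1}^k\alpha_jx^jy^j\Big).
$$

Let $\nu(\boldsymbol\lambda)$ count the $s$-tuples from $[1,M]$ with power sums $\lambda_1,\dots,\lambda_k$. Then $\sum\nu=M^s$, $\sum\nu^2=J_{s,k}$, and $1\le\lambda_j\le L_j:=sM^j$. Hölder's inequality gives, for suitable phases $\epsilon_x$,

$$
|U|^s\le M^{s-1}\sum_{\boldsymbol\lambda}\nu(\boldsymbol\lambda)\,\Big|\sum_x\epsilon_x\,e\Big(\sum_j\alpha_j\lambda_jx^j\Big)\Big| .
$$

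Apply Hölder's inequality again, expand the $2s$-th power of the inner sum, and sum the geometric series in each $\lambda_j$. Each vector of differences of power sums occurs at most $J_{s,k}$ times, so

$$
|U|^{2s^2}\le M^{4s(s-1)}J_{s,k}^2\prod_{j=1}^k\Sigma_j,\qquad
\Sigma_j=\sum_{|\mu|<L_j}\min\Big\{L_j,\frac1{2\|\alpha_j\mu\|_{\mathbb Z}}\Big\}.\tag{B2}
$$

We always have $\Sigma_j\le2L_j^2$. If $|\alpha_j|\le\frac12$, splitting the sum into blocks of length $1/|\alpha_j|$ gives

$$
\frac{\Sigma_j}{L_j^2}\le C\ln(2L_j)\left[\frac1{L_j}+|\alpha_j|+\frac1{|\alpha_j|L_j^2}\right].
$$

For $1.08K\le j\le1.22K$, the bracket is at most $C^kN^{-0.08K}$, and so $\Sigma_j/L_j^2\le N^{-0.07K}$. There are at least $0.13K$ such $j$. Inserting Eq. (B1) in Eq. (B2) yields

$$
\left(\frac{|U|}{M^2}\right)^{2s^2}\le k^{6k^3}(2s^2)^kM^{0.002k^2}N^{-0.009K^2}\le k^{7k^3}N^{-0.008K^2}.
$$

Since $|U|\le M^2$ and $2s^2\le32k^4$, we conclude that $|U|/M^2\le CN^{-\kappa/K^2}$. This completes the proof of Eq. (8).
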